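\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmT}{Theorem T}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\J{{\mathcal J}}
\def\I{{\mathcal I}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\spann{\hbox{\tt span}\,}
\def\tr{\hbox{\tt tr}\,}

\title{Hypercyclic and mixing commutator maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct a bounded operator $T$ on $\ell_2$ whose commutator map
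$A\mapsto TA-AT$ is mixing, and therefore hypercyclic, on the space of
compact operators. This solves a problem of Gilmore, Saksman and Tylli. More
precisely, a Banach ideal of operators on $\ell_2$, in which the finite rank
operators are dense, carries a hypercyclic commutator map if and only if it is
not contained in the Hilbert--Schmidt class. We also treat a class of Banach
spaces and show that a commutator map on such an ideal is never chaotic.
\end{abstract}

\small \noindent{\bf MSC:} \ \ 47A16, 47B47, 47B10

\noindent{\bf Keywords:} \ \ Hypercyclic operators; mixing operators;
commutator maps; derivations; operator ideals \normalsize

\section{Introduction}

The scalars in this paper are complex, $\N=\{1,2,\dots\}$ and
$\Z_+=\N\cup\{0\}$. The letter $X$ is reserved for an infinite dimensional
Banach space, with dual $X'$, and $H$ for a separable infinite dimensional
Hilbert space. We denote the algebras of bounded and of compact operators on
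$X$ by $L(X)$ and $K(X)$, and the norm closure of the finite rank operators by
${\mathcal A}(X)$. For $1\leq p<\infty$, $S_p$ is the Schatten class on $H$ and
$\|\cdot\|_p$ is its norm. Following \cite{gil}, by an {\it admissible ideal}
on $X$ we mean a two-sided ideal $\J$ of $L(X)$ with a complete norm
$\|\cdot\|_\J$ such that the finite rank operators form a dense subspace of
$\J$, $\|A\|_\J=\|A\|$ for $A$ of rank one, and
$$
\|A\|\leq\|A\|_\J,\qquad \|BAC\|_\J\leq\|B\|\,\|A\|_\J\,\|C\|
\qquad\text{for $A\in\J$ and $B,C\in L(X)$}.
$$
Such an ideal is separable if $X'$ is. The main examples are
${\mathcal A}(X)$, $K(H)$ and $S_p$. Each $T\in L(X)$ defines the
{\it commutator map}
$$
\Delta_T:\J\to\J,\qquad \Delta_TA=TA-AT,
$$
whose norm is at most $2\|T\|$.

Let $R$ be a bounded operator on a separable Banach space $Y$. It is
{\it hypercyclic} if some orbit $\{R^ny:n\in\Z_+\}$ is dense, and
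{\it supercyclic} if the scalar multiples of the points of some orbit are
dense. A hypercyclic operator with a dense set of periodic points is
{\it chaotic}. The operator $R$ is {\it mixing} if, given non-empty open sets
$U_1$ and $U_2$, the set $R^n(U_1)$ meets $U_2$ for all but finitely many $n$.
Mixing is equivalent to {\it hereditary hypercyclicity}: for each infinite
$M\subseteq\N$ there is $y$ with $\{R^ny:n\in M\}$ dense, see
\cite[Proposition~1.1]{shk}. Our general reference is \cite{bm}. We shall
obtain mixing from the following quantitative form of the criterion of Kitai
\cite{kit} and Gethner and Shapiro \cite{gesh}.

\begin{definition}\label{defK}
The operator $R$ has {\it property} (K) if there is $\theta\in(0,1)$ for which
both of the spaces
\begin{align*}
Y^+&=\{y\in Y:\|R^ny\|=O(\theta^n)\},\\
Y^-&=\{y_0\in Y:\text{there are $y_n\in Y$ with $Ry_{n+1}=y_n$ for $n\in\Z_+$
and $\|y_n\|=O(\theta^n)$}\}
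\end{align*}
are dense in $Y$.
\end{definition}

Property (K) implies mixing. Indeed, if $y\in U_1\cap Y^+$ and
$y_0\in U_2\cap Y^-$, then $y+y_n\to y$ and $R^n(y+y_n)\to y_0$.

Hypercyclicity on spaces of operators was studied by Chan \cite{chan}, who
dealt with left multiplications. Bonet, Mart\'\i nez-Gim\'enez and Peris
\cite{bmp} characterized hypercyclic left and right multiplications on
separable admissible ideals. Gilmore, Saksman and Tylli \cite{gst} turned to
commutator maps. Their main theorem says that $\Delta_{cB}$ is not hypercyclic
on $K(\ell_2)$ for any scalar multiple $cB$ of the backward shift. The other
known results \cite{gst,gil} point the same way. The map $\Delta_T$ is not
hypercyclic if $T$ is a Riesz operator or if both $T$ and its dual have
eigenvalues. It is never hypercyclic on $S_1$, and it is not supercyclic on
$S_2$ if $T$ is normal. Using extended backward shifts, Gilmore \cite{gil}
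found hypercyclic maps of the form $A\mapsto T_1A-AT_2$, in which one of $T_1$,
$T_2$ is $\pm I$. Whether there is a hypercyclic commutator map, on $K(\ell_2)$
or on any other separable Banach ideal, was left open in \cite{gst}. The
problem is recalled in \cite{gil} and in the survey \cite{surv}.

\subsection{Results}

We solve this problem and determine all admissible ideals on $H$ for which the
answer is positive.

\begin{theorem}\label{main}
Let $\J$ be an admissible ideal on $H$ which is not contained in $S_2$. Then
there is $T\in L(H)$ with $\|T\|\leq4$ such that $\Delta_T$ has property
{\rm (K)}, and hence is mixing and hypercyclic, on $\J$ and on every admissible
ideal containing $\J$.
\end{theorem}

For the remaining ideals even supercyclicity is impossible.

\begin{theorem}\label{neg}
If an admissible ideal $\J$ on $H$ is contained in $S_2$, then no commutator
map on $\J$ is supercyclic.
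\end{theorem}

\begin{corollary}\label{COR}
For an admissible ideal $\J$ on $H$, the following conditions are
equivalent$:$
\begin{itemize}\itemsep=-2pt
\item[\rm(\ref{COR}.1)] $\J$ carries a mixing commutator map$;$
\item[\rm(\ref{COR}.2)] $\J$ carries a hypercyclic commutator map$;$
\item[\rm(\ref{COR}.3)] $\J$ carries a supercyclic commutator map$;$
\item[\rm(\ref{COR}.4)] $\J$ is not contained in $S_2$.
\end{itemize}
They hold for $K(H)$, and they hold for $S_p$ exactly when $p>2$.
\end{corollary}

The construction is not confined to Hilbert spaces. The next theorem applies,
for instance, to $K(\ell_q)$ and $K(L_q[0,1])$ with $1<q<\infty$.

\begin{theorem}\label{ban}
Suppose that $X'$ is separable and that $X$ has a complemented subspace
isomorphic to $\ell_q$, where $1<q<\infty$. Then there is $T\in L(X)$ such that
$\Delta_T$ has property {\rm (K)} on ${\mathcal A}(X)$.
\end{theorem}

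If $\|T\|\leq\frac12$, then $\Delta_T$ is a contraction and has no dense
orbits. Above this threshold hypercyclicity is typical. Recall that a closed
ball of $L(H)$ is a Polish space in the strong$^*$ topology, that is, the
topology of pointwise convergence of operators and their adjoints. For typical
properties in this sense see \cite{gmm}.

\begin{theorem}\label{typ}
For every $c>\frac12$, the operators $T$ for which $\Delta_T$ is hypercyclic on
$K(H)$ form a dense $G_\delta$ subset of the ball $\{T\in L(H):\|T\|\leq c\}$
with the strong$^*$ topology.
\end{theorem}

In none of these results can hypercyclicity be replaced by chaos.

\begin{proposition}\label{chaos}
Let $\J$ be an admissible ideal on $X$ and $T\in L(X)$. If $\Delta_T$ has dense
range in $\J$, then its eigenvectors do not span a dense subspace of $\J$. In
particular, no commutator map on $\J$ is chaotic.
\end{proposition}

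Our plan resembles Shkarin's construction of mixing operator groups
\cite{shk}. He settles the dynamics on finite dimensional tensor products, with
a backward shift in each factor. A linear combination of operators acting on
different factors is controlled there as soon as one coefficient is large
\cite[Lemma~2.4]{shk}. The result is then carried to the given space by a map
with dense range, built from a biorthogonal system, a device we borrow for
Theorem~\ref{ban}. Now $\Delta_T$ is a linear
combination of two operators acting on different factors of $X\otimes X'$.
However, the theorems of \cite{shk} cannot be applied to it as they stand,
because finite dimensional invariant subspaces in both factors exclude
hypercyclicity. Our finite dimensional models are therefore only approximately
invariant, and each is replaced in turn by its tensor product with a new
factor.

There are two kinds of factors. The first is a bouquet of shifts. It provides
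two approximations of a rank one projection, one of which will be contracted
and the other expanded. Only here do we need $\J\not\subseteq S_2$. The second
is a long backward shift, which moves the eigenvalues of the model while hardly
changing its action on the old space. With its help we rotate the coefficients
of a linear combination from one bouquet to the next, always keeping one of
them large. The exponential estimates obtained in this way take the place of
the estimates for unipotent matrices in \cite{shk}.

\section{Shifts on finite dimensional graded spaces}

If $V$ is a subspace of a Hilbert space $V'$, we regard $L(V)$ as a subalgebra
of $L(V')$ by extending operators by zero on $V'\ominus V$. From here on a
prime on a Hilbert space is only a label. Let $\J$ be an admissible ideal on
$H$. For an operator $A$ on a finite dimensional Hilbert space we define
$\|A\|_\J$ through an isometric embedding of this space into $H$. By the ideal
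property, the choice of the embedding does not matter. We have
\begin{equation}\label{ten}
\|A\|\leq\|A\|_\J\leq\|A\|_1\qquad\text{and}\qquad
\|A\otimes B\|_\J\leq\|A\|_1\|B\|_\J.
\end{equation}
Indeed, the singular value decomposition reduces the upper estimates to the
case of $A$ of rank one and norm one, and then $A\otimes B=U_1BU_2^*$ with
isometries $U_1$ and $U_2$.

Let $\Lambda$ be a finite set. A {\it $\Lambda$-graded space} is a finite
dimensional Hilbert space $V$ written as an algebraic direct sum of subspaces
$V_a$, $a\in\Lambda$. The summands may be zero, and {\it they need not be
orthogonal}. Let $Q_a$ be the projections associated with this decomposition.
For $\Gamma\subseteq\Lambda\times\Lambda$ we put
$$
L_\Gamma(V)=\{W\in L(V):Q_aWQ_b=0\ \text{whenever}\ (a,b)\notin\Gamma\}.
$$
We say that $T\in L(V)$ {\it has labels} $\{\lambda_a\}_{a\in\Lambda}$ if each
$V_a$ is $T$-invariant and $T-\lambda_aI$ is nilpotent on $V_a$. In this case
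$\Delta_T-(\lambda_a-\lambda_b)I$ is nilpotent on $Q_aL(V)Q_b$. Hence
\begin{equation}\label{spec}
\text{$L_\Gamma(V)$ is $\Delta_T$-invariant and }
\sigma\bigl(\Delta_T|_{L_\Gamma(V)}\bigr)\subseteq
\{\lambda_a-\lambda_b:(a,b)\in\Gamma\}.
\end{equation}

\subsection{Bouquets of shifts}

Fix $o\in\Lambda$ and $\Gamma^+,\Gamma^-\subseteq\Lambda\times\Lambda$. A word
$w=w_1\dots w_n$ of length $|w|=n$ in the alphabet $\{+,-\}$ is called
{\it closable} if there is a walk $a_0,\dots,a_n$ in $\Lambda$ such that
$a_0=a_n=o$ and $(a_k,a_{k-1})\in\Gamma^{w_k}$ for $1\leq k\leq n$. The
operators in the next proof form a weighted flower automaton, a standard device
from the theory of codes \cite{bpr}.

\begin{lemma}\label{flower}
Let $d\in\N$ and assume that all words of length greater than $d$ are closable.
Let $N>d$ and let $z_1,\dots,z_N\in\C$ satisfy $z_1^k+{\dots}+z_N^k=0$ for
$1\leq k\leq d$. Then for every $\delta>0$ there are a $\Lambda$-graded space
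$G$, operators $A^\pm\in L_{\Gamma^\pm}(G)$ and a normal operator $Z\in L(G)$
such that $\|A^\pm-Z\|_1<\delta$ and the eigenvalues of $Z$, counted with
multiplicity, are $z_1,\dots,z_N$ and a number of zeros.
\end{lemma}

\begin{proof}
Write $\prod_{l=1}^N(t-z_l)=t^N-\sum_{n=1}^Nc_nt^{N-n}$. Newton's identities
give $c_1={\dots}=c_d=0$. Let $\mathcal W$ be the set of words $w$ with
$d<|w|\leq N$, and for each $w\in\mathcal W$ fix a walk $\{a_k(w)\}$ closing
$w$. Let $G$ be the vector space whose basis consists of a vector $h$ and of
vectors $e_{w,k}$ with $w\in\mathcal W$ and $1\leq k<|w|$. We grade $G$ by
placing $h$ in $G_o$ and $e_{w,k}$ in $G_{a_k(w)}$. The inner product will be
chosen at the end. For $s\in\{+,-\}$ define
$$
A^sh=\sum_{w\in{\mathcal W},\ w_1=s}e_{w,1},\qquad
A^se_{w,k}=\begin{cases}
e_{w,k+1}&\text{if $w_{k+1}=s$ and $k+1<|w|$},\\
c_{|w|}h&\text{if $w_{k+1}=s$ and $k+1=|w|$},\\
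0&\text{if $w_{k+1}\neq s$}.
\end{cases}
$$
By the choice of the walks, $A^s\in L_{\Gamma^s}(G)$.

For a word $u$ with $1\leq|u|<N$, let $v_u$ be the sum of $e_{w,|u|}$ over all
$w\in\mathcal W$ which begin with $u$ and are longer than $u$. Put $v_u=h$ if
$u$ is empty and $v_u=0$ if $|u|=N$. The vectors $v_u$ with $|u|<N$ are
non-zero and have disjoint supports, so they form a basis of their span $M$.
Since $c_1={\dots}=c_d=0$,
\begin{equation}\label{tree}
A^sv_u=v_{us}+c_{|u|+1}h\qquad\text{for $0\leq|u|<N$}.
\end{equation}
Thus $M$ and $M_0=\spann\{v_u-v_{u'}:|u|=|u'|\}$ are invariant for both $A^+$
and $A^-$.

We have $A^s(v_u-v_{u'})=v_{us}-v_{u's}$ if $|u|=|u'|<N$. Filtering $M_0$ by
the length of the words, we see that $A^+$ and $A^-$ are simultaneously
strictly triangular on $M_0$. The same is true on $G/M$, because $h\in M$ and,
modulo $h$, both operators either kill $e_{w,k}$ or raise the index $k$.
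Finally, $M/M_0$ has the basis $f_0,\dots,f_{N-1}$, where $f_n$ is the common
class of the $v_u$ with $|u|=n$. By (\ref{tree}), $A^+$ and $A^-$ induce
{\it the same} operator on $M/M_0$, namely $f_n\mapsto f_{n+1}+c_{n+1}f_0$ with
$f_N=0$. This is a companion matrix with characteristic polynomial
$\prod_l(t-z_l)$.

Consequently, $G$ has a basis $\{b_k\}$ in which $A^+$ and $A^-$ are upper
triangular and have the same diagonal, consisting of $z_1,\dots,z_N$ and zeros.
Let $Z$ be this diagonal part. In the basis $\{\eta^kb_k\}$, all entries of
$A^\pm-Z$ tend to $0$ as $\eta\to0$. It remains to take a small $\eta>0$ and to
declare the latter basis orthonormal.
\end{proof}

We shall mostly use the set $\Lambda_0=\{-2,-1,0,1,2\}$ with $o=0$ and the
relations
$$
\Theta^+=\{(j,k)\in\Lambda_0^2:|j-k|\leq1\},\qquad
\Theta^-=\{(j,k)\in\Lambda_0^2:|j-k|\geq2\}.
$$
Although $\Theta^+$ and $\Theta^-$ are disjoint, one rank one projection can be
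close to both of the corresponding spaces of operators. To see this we cancel
its trace and the trace of its square by many small eigenvalues, much as in a
Weierstrass primary factor of genus two.

\begin{lemma}\label{gadget}
Let $\J$ be an admissible ideal on $H$ not contained in $S_2$, and let
$\epsilon>0$. Then there are a $\Lambda_0$-graded space $G$, a unit vector
$g\in G$ and $A^\pm\in L_{\Theta^\pm}(G)$ such that $\|A^\pm-E\|_\J<\epsilon$,
where $E$ is the orthogonal projection onto $\C g$.
\end{lemma}

\begin{proof}
First we check that all words of length at least $3$ are closable. For length
$3$ we may use the walks $0,a_1,a_2,0$ from the table
$$
\begin{array}{c|cccccccc}
w&{+}{+}{+}&{+}{+}{-}&{+}{-}{+}&{-}{+}{+}&{+}{-}{-}&{-}{+}{-}&{-}{-}{+}&{-}{-}{-}\\
\hline
a_1&0&1&1&2&0&2&2&2\\
a_2&0&2&-1&1&2&2&0&-2
\end{array}
$$
A closable word stays closable if we insert a letter $+$, since the walk may
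stand still. By induction on the length, only the words without $+$ remain.
They are closed by concatenations of the walks $0,2,0$ and $0,2,-2,0$.

If an inequality $\|B\|_2\leq C\|B\|_\J$ held for all $B$ of finite rank, then
by density $\J$ would be contained in $S_2$. Hence there is a finite rank
operator $B$ with $\|B\|_2=1$ and $\|B\|_\J<\epsilon/4$. Let $s_1,\dots,s_m$ be
its non-zero singular values. Then $\sum s_l^2=1$, and we can define
$\gamma\in(0,1]$ by $2\gamma^2=1+\sum s_l^4$. The $3m+1$ numbers
$$
1,\qquad -s_l^2,\quad i\gamma s_l,\quad -i\gamma s_l\qquad(1\leq l\leq m)
$$
have sum $0$ and sum of squares $0$. Apply Lemma~\ref{flower} to them with
$d=2$ and $\delta=\epsilon/4$, and let $g$ be a unit vector with $Zg=g$. By the
ideal property, $\|Z-E\|_\J\leq3\|B\|_\J$. Together with (\ref{ten}), this
gives $\|A^\pm-E\|_\J<\epsilon$.
\end{proof}

\subsection{Moving eigenvalues by means of a backward shift}

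Let $S$ be the backward shift on $\C^m$, that is, $Se_1=0$ and $Se_k=e_{k-1}$
for $k>1$. Let $\Omega=m^{-1/2}(1,\dots,1)$. The operator $S$ is a nilpotent
contraction, and yet
\begin{equation}\label{omega}
\|S^k\Omega-\Omega\|\leq km^{-1/2}\quad\text{and}\quad
\|S^{*k}\Omega-\Omega\|\leq km^{-1/2}\quad\text{for $k\in\Z_+$}.
\end{equation}
This instability of the spectrum is familiar from approximation by nilpotent
operators, see \cite{her}. We combine it with von Neumann's inequality
$\|f(B)\|\leq\max_{|z|\leq1}|f(z)|$, valid for each Hilbert space contraction
$B$ and each $f$ holomorphic near the closed unit disk.

Let $V$ be a $\Lambda$-graded space and let $T\in L(V)$ leave each $V_a$
invariant. Assume that $\|T\|\leq\rho$ and that numbers $\mu_a$ with
$|\mu_a|<\rho$ are given. The mutually inverse maps
\begin{equation}\label{mob}
\phi_a(z)=\frac{\rho(z-\mu_a)}{\rho^2-\overline{\mu}_az},\qquad
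\psi_a(\zeta)=\mu_a+\frac{(\rho^2-|\mu_a|^2)\zeta}{\rho+\overline{\mu}_a\zeta}
\end{equation}
identify the disk $|z|\leq\rho$ with the disk $|\zeta|\leq1$. For $m\geq2$
consider $V^m=V\otimes\C^m$, graded by the subspaces $V^m_a=V_a\otimes\C^m$. We
define the inner product on $V^m$ by declaring the decomposition
\begin{equation}\label{orth}
V^m=(V\otimes\Omega)\oplus\bigoplus_{a\in\Lambda}(V_a\otimes\Omega^\perp)
\end{equation}
orthogonal, each summand carrying the usual inner product of a tensor product.
Then each $V^m_a$ carries the usual inner product as well. We identify $V$ with
$V\otimes\Omega$. The projection $Q^m_a$ of the grading is the orthogonal sum
of $Q_a$ and an orthogonal projection. Therefore
\begin{equation}\label{proj}
\|Q^m_a\|\leq\max\{1,\|Q_a\|\}\quad\text{and}\quad
L_\Gamma(V)\subseteq L_\Gamma(V^m)\ \ \text{for every
$\Gamma\subseteq\Lambda\times\Lambda$}.
\end{equation}
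Finally, put $B_a=\phi_a(T|_{V_a})$ and $N_a=B_a\otimes S$, and let
$T^{(m)}\in L(V^m)$ act as $\psi_a(N_a)$ on each $V^m_a$.

\begin{lemma}\label{shift}
The operator $T^{(m)}$ has labels $\{\mu_a\}$. Moreover,
$T^{(m)}=(T\oplus D^{(m)})+C^{(m)}$, where $D^{(m)}$ acts on $V^m\ominus V$,
$\|D^{(m)}\|\leq\rho$ and $\|C^{(m)}\|\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
The first claim holds because $N_a$ is nilpotent and $\psi_a(0)=\mu_a$. By von
Neumann's inequality, $\|B_a\|\leq1$, so $\|N_a\|\leq1$ and
$\|\psi_a(N_a)\|\leq\rho$. Let $D_a$ be the compression of $\psi_a(N_a)$ to
$V_a\otimes\Omega^\perp$ and let $D^{(m)}=\bigoplus_aD_a$. Since (\ref{orth})
is orthogonal, $\|D^{(m)}\|\leq\rho$.

The Taylor coefficients $\psi_{a,k}$ of $\psi_a$ at $0$ decay geometrically and
$\psi_a(B_a)=T|_{V_a}$. Thus
$$
\psi_a(N_a)-T|_{V_a}\otimes I=\sum_{k=1}^\infty\psi_{a,k}B_a^k\otimes(S^k-I).
$$
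By (\ref{omega}), the restrictions of this operator and of its adjoint to
$V_a\otimes\Omega$ have norm $O(m^{-1/2})$. It follows that
$C_a=\psi_a(N_a)-(T|_{V_a}\oplus D_a)$ has norm $O(m^{-1/2})$ on $V^m_a$. Since
$T^{(m)}-(T\oplus D^{(m)})=\sum_aC_aQ^m_a$, the result follows from
(\ref{proj}).
\end{proof}

\section{Stages and their extensions}

In this section $\J$ is a fixed admissible ideal on $H$, not contained in
$S_2$, and $\theta=0.9$.

\begin{definition}
A {\it stage} consists of a $\Lambda$-graded space $V\neq\{0\}$, an operator
$T\in L(V)$ with $\|T\|<4$ and with labels $\{\lambda_a\}$, and sets
$\Gamma^\pm\subseteq\Lambda\times\Lambda$ such that
\begin{equation}\label{gap}
|\lambda_a|\leq2\ \text{ on }\Lambda,\qquad
|\lambda_a-\lambda_b|\leq0.85\ \text{ on }\Gamma^+,\qquad
|\lambda_a-\lambda_b|\geq1.2\ \text{ on }\Gamma^-.
\end{equation}
We denote the stage by $(V,T)$ and write $L^\pm(V)=L_{\Gamma^\pm}(V)$.
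\end{definition}

By (\ref{spec}), $\Delta_T$ is invertible on $L^-(V)$. Negative powers of
$\Delta_T$ will always refer to this restriction. The spectral radius formula
provides a constant $M$, depending on the stage, such that
\begin{equation}\label{decay}
\|\Delta_T^{\pm n}W\|_1\leq M(0.87)^n\|W\|_\J\qquad
\text{for $W\in L^\pm(V)$ and $n\in\Z_+$}.
\end{equation}

\begin{definition}
A stage $(V',T')$ is an {\it $\epsilon$-extension} of a stage $(V,T)$ if $V$ is
a proper Hilbert subspace of $V'$, $T'=(T\oplus D)+C$ with
$D\in L(V'\ominus V)$, $\|D\|\leq4$ and $\|C\|\leq\epsilon$, and there are
linear maps $\iota^\pm:L^\pm(V)\to L^\pm(V')$ such that
\begin{equation}\label{ext}
\|\Delta_{T'}^{\pm n}\iota^\pm W-\Delta_T^{\pm n}W\|_\J\leq
\epsilon\theta^n\|W\|_\J\qquad\text{for $W\in L^\pm(V)$ and $n\in\Z_+$}.
\end{equation}
\end{definition}

\subsection{The key lemma}

The point of the next lemma is that the distance by which the labels may move
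depends neither on the stage nor on $\epsilon$.

\begin{lemma}\label{move}
Let $(V,T)$ be a stage with data $\Lambda$, $\{\lambda_a\}$, $\Gamma^\pm$. Let
the numbers $\mu_a$ satisfy $(\ref{gap})$ with the same $\Gamma^\pm$, and let
$|\lambda_a-\mu_a|\leq\frac1{500}$ for $a\in\Lambda$. Then for each
$\epsilon>0$ there is an $\epsilon$-extension $(V',T')$ with data $\Lambda$,
$\{\mu_a\}$, $\Gamma^\pm$ such that $L_\Gamma(V)\subseteq L_\Gamma(V')$ for
every $\Gamma\subseteq\Lambda\times\Lambda$.
\end{lemma}

\begin{proof}
Put $r=\frac1{500}$ and $\rho=\max\{3,\|T\|\}<4$, and take $V^m$ and $T^{(m)}$
from Lemma~\ref{shift}. We consider only those $m$ which are so large that
$\|T^{(m)}\|<4$ and $\|C^{(m)}\|\leq\epsilon$. Then $(V^m,T^{(m)})$ is a stage.
Write $\Delta=\Delta_T$ and $\Delta_m=\Delta_{T^{(m)}}$. In view of
(\ref{proj}), it suffices to prove (\ref{ext}) for large $m$, with the
inclusions as $\iota^\pm$.

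We first show that (\ref{decay}) has an analog which is uniform in $m$. By
(\ref{mob}), $|\phi_a(\lambda_a)|\leq\rho r/(\rho^2-4)<r$. Hence the spectral
radius of $B_a$ is less than $r$. Since $\|N_a^k\|\leq\|B_a^k\|$, (\ref{proj})
gives a constant $M_1$, independent of $m$, with
\begin{equation}\label{sum}
\sum_{k=0}^\infty r^{-k}\|N_a^kQ^m_a\|\leq M_1\qquad\text{for $a\in\Lambda$}.
\end{equation}
Next, (\ref{mob}) shows that $|\psi_a(\zeta)-\mu_a|\leq5r=0.01$ for
$|\zeta|\leq r$. Let $(a,b)\in\Gamma^\pm$ and $n\in\Z_+$. By (\ref{gap}) and
the inequality $1.18^{-1}<0.87$, the function
$$
(\psi_a(\zeta)-\psi_b(\xi))^{\pm n}=\sum_{k,l\geq0}h_{k,l}\zeta^k\xi^l
$$
is holomorphic near the bidisk $|\zeta|,|\xi|\leq r$ and is bounded on it by
$(0.87)^n$. Cauchy's estimates yield $|h_{k,l}|\leq(0.87)^nr^{-k-l}$. On the
block $Q^m_aL(V^m)Q^m_b$, the left multiplication $\mathcal L$ by $N_aQ^m_a$
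and the right multiplication $\mathcal R$ by $N_bQ^m_b$ are commuting nilpotent
operators, and $\Delta_m=\psi_a({\mathcal L})-\psi_b({\mathcal R})$. Hence
$\Delta_m^{\pm n}=\sum h_{k,l}{\mathcal L}^k{\mathcal R}^l$ on this block, and
by (\ref{sum}),
$$
\|\Delta_m^{\pm n}(Q^m_aWQ^m_b)\|_\J\leq M_1^2(0.87)^n\|W\|_\J
\qquad\text{for $W\in L(V^m)$}.
$$
Summing over $(a,b)\in\Gamma^\pm$, we get a constant $M_2$, independent of $m$,
such that
\begin{equation}\label{unif}
\|\Delta_m^{\pm n}W\|_\J\leq M_2(0.87)^n\|W\|_\J\qquad
\text{for $W\in L^\pm(V^m)$ and $n\in\Z_+$}.
\end{equation}
Since $0.87<\theta$, (\ref{decay}) and (\ref{unif}) provide $n_0$, independent
of $m$, such that (\ref{ext}) holds for all $n>n_0$.

Now fix $n\leq n_0$. The commutator map of $T\oplus D^{(m)}$ agrees with
$\Delta$ on $L(V)$. Both this map and $\Delta_m$ have norm at most $8$, and
their difference has norm at most $2\|C^{(m)}\|$. Thus
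\begin{equation}\label{fin}
\|\Delta_m^nW-\Delta^nW\|_\J\leq2n8^{n-1}\|C^{(m)}\|\,\|W\|_\J\qquad
\text{for $W\in L(V)$}.
\end{equation}
If $W\in L^-(V)$, then $\Delta^{-n}W\in L^-(V)\subseteq L^-(V^m)$ and
$$
\Delta_m^{-n}W-\Delta^{-n}W=\Delta_m^{-n}(\Delta^n-\Delta_m^n)\Delta^{-n}W.
$$
By (\ref{decay}), (\ref{unif}) and (\ref{fin}), the norm of this operator is at
most $2n8^{n-1}MM_2\|C^{(m)}\|\,\|W\|_\J$. As $\|C^{(m)}\|\to0$, the finitely
many remaining cases of (\ref{ext}) hold for all large $m$.
\end{proof}

\subsection{Passing from one tensor factor to the next}

\begin{proposition}\label{tower}
Let $\{\epsilon_t\}_{t\in\N}$ be positive numbers and $\nu=1202$. There are
stages $(V_t,T_t)$, $t\in\Z_+$, with $V_0=\C$ and $T_0=0$, such that
\begin{itemize}\itemsep=-2pt
\item[\rm(\ref{tower}.1)] $(V_t,T_t)$ is an $\epsilon_t$-extension of
$(V_{t-1},T_{t-1})$ for each $t\in\N;$
\item[\rm(\ref{tower}.2)] if $t\in\nu\N$, then $V_t=V_{t-1}\oplus\C$ and
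$T_t=T_{t-1}\oplus0;$
\item[\rm(\ref{tower}.3)] if $t-1\in\nu\Z_+$ and $W\in L(V_{t-1})$, then there
are $W^\pm\in L(V_t)\cap L^\pm(V_{t+\nu-1})$ with
$\|W^\pm-W\|_\J\leq\epsilon_t\|W\|_\J$.
\end{itemize}
\end{proposition}

\begin{proof}
Call a stage {\it straight} if its labels have the form $\lambda_a=0.6uj_a$,
where $|u|=1$ and $j_a\in\Lambda_0$, and
$\Gamma^\pm=\{(a,b):(j_a,j_b)\in\Theta^\pm\}$. The stage $(V_0,T_0)$, graded by
a single point with label $0$, is straight. Suppose that $t-1\in\nu\Z_+$ and
that $(V,T)=(V_{t-1},T_{t-1})$ is straight, with data $\Lambda$, $u$,
$\{j_a\}$, $\Gamma^\pm$. We construct the next $\nu$ stages, the last of which
is again straight.

{\bf Step 1: a new factor.} Take $G$, $g$, $E$ and $A^\pm$ from
Lemma~\ref{gadget} with $\|A^\pm-E\|_\J<\delta$. Let $V_t$ be the Hilbert
tensor product $V\otimes G$ and let $T_t=T\otimes I$. We identify $V$ with
$V\otimes g$, so that $W\in L(V)$ becomes $W\otimes E$ and $T_t=T\oplus D$ with
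$\|D\|\leq\|T\|$. Grade $V_t$ by the subspaces $V_a\otimes G_j$, where
$(a,j)\in\Lambda\times\Lambda_0$, with the labels $0.6uj_a$, and put
$$
\widetilde\Gamma^\pm=\{((a,j),(b,k)):(a,b)\in\Gamma^\pm,\ (j,k)\in\Theta^\pm\}.
$$
This is a stage. The maps $\iota^\pm W=W\otimes A^\pm$ take $L^\pm(V)$ into
$L^\pm(V_t)$, and
$$
\Delta_{T_t}^{\pm n}\iota^\pm W-\Delta_T^{\pm n}W=
(\Delta_T^{\pm n}W)\otimes(A^\pm-E).
$$
By (\ref{ten}) and (\ref{decay}), we have an $\epsilon_t$-extension as soon as
$M\delta\leq\epsilon_t$. We also require that $\delta\dim V\leq\epsilon_t$.
Then for {\it every} $W\in L(V)$ the operators $W^\pm=W\otimes A^\pm$ satisfy
$\|W^\pm-W\|_\J\leq\epsilon_t\|W\|_\J$. They belong to $L_{\Xi^\pm}(V_t)$,
where
$$
\Xi^\pm=\{((a,j),(b,k)):a,b\in\Lambda,\ (j,k)\in\Theta^\pm\}
\supseteq\widetilde\Gamma^\pm.
$$

{\bf Step 2: rotation of the coefficients.} For $x,y\in[0,1]$ with
$\max\{x,y\}=1$, consider the numbers
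$$
\lambda_{(a,j)}(x,y)=0.6u(xj_a+iyj).
$$
Their moduli do not exceed $1.2\sqrt2<2$. Their differences have modulus at
most $0.6\sqrt2<0.85$ on $\widetilde\Gamma^+$ and at least $1.2\max\{x,y\}=1.2$
on $\widetilde\Gamma^-$. So they satisfy (\ref{gap}). The labels of $T_t$
correspond to $(x,y)=(1,0)$. Move $(x,y)$ from $(1,0)$ to $(1,1)$ and then to
$(0,1)$ in $1200$ steps of length $\frac1{600}$. Each step changes each label
by at most $\frac1{500}$. Applying Lemma~\ref{move} $1200$ times, we obtain
stages $(V_s,T_s)$ for $t<s\leq t+\nu-2$ which satisfy (\ref{tower}.1). The
last one has the labels $0.6(iu)j$. By the final assertion of Lemma~\ref{move},
$W^\pm\in L_{\Xi^\pm}(V_{t+\nu-2})$.

{\bf Step 3: return to a straight stage.} Put
$V_{t+\nu-1}=V_{t+\nu-2}\oplus\C$ and $T_{t+\nu-1}=T_{t+\nu-2}\oplus0$. The
summand $\C$ receives a new index with label $0$. All labels now lie in
$0.6(iu)\Lambda_0$, and we choose the two relations so that the stage is
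straight with $iu$ in place of $u$. They contain $\Xi^\pm$, and hence
$\widetilde\Gamma^\pm$. Thus (\ref{ext}) holds for the inclusion maps with zero
left-hand side, and $W^\pm\in L^\pm(V_{t+\nu-1})$. This completes the induction.
\end{proof}

The stages of Proposition~\ref{tower} give the algebra
${\mathcal F}=\bigcup_tL(V_t)$. The next lemma carries their dynamics to an
operator ideal.

\begin{lemma}\label{transfer}
Let $c_t\geq1$ for $t\in\N$, and let $(V_t,T_t)$ be given by
Proposition~$\ref{tower}$ with $\epsilon_t=2^{-t-1}c_t^{-1}$. Let $\I$ be an
admissible ideal on $X$ and let $\Phi:{\mathcal F}\to\I$ be an algebra
homomorphism with dense range such that $\|\Phi(W)\|_\I\leq c_t\|W\|_\J$ for
$t\in\N$ and $W\in L(V_t)$. If $\Phi(T_t)$ converges strongly to $T\in L(X)$,
then $\Delta_T$ has property {\rm (K)} on $\I$.
\end{lemma}

\begin{proof}
Let $\I^\pm$ be the spaces of Definition~\ref{defK} for $\Delta_T$ and
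$\theta=0.9$. Fix a sign, $r\in\N$ and $B\in L^\pm(V_r)$. Put $B_r=B$, and for
$s>r$ let $B_s\in L^\pm(V_s)$ be the image of $B_{s-1}$ under the map
$\iota^\pm$ of the corresponding extension. Write
$B_{s,n}=\Delta_{T_s}^{\pm n}B_s$. By (\ref{ext}) with $n=0$,
$\|B_s\|_\J\leq\|B\|_\J\prod_t(1+\epsilon_t)\leq2\|B\|_\J$. Using (\ref{ext})
once more, we get
$$
\|\Phi(B_{s,n})-\Phi(B_{s-1,n})\|_\I\leq2c_s\epsilon_s\theta^n\|B\|_\J
=2^{-s}\theta^n\|B\|_\J.
$$
Hence the limits $A_n=\lim_s\Phi(B_{s,n})$ exist in $\I$, and
\begin{equation}\label{lim}
\|A_n-\Phi(\Delta_{T_r}^{\pm n}B)\|_\I\leq2^{-r}\theta^n\|B\|_\J.
\end{equation}
By (\ref{decay}), $\|A_n\|_\I=O(\theta^n)$. The operators $\Phi(T_s)$ are
uniformly bounded, so
$$
\Phi(\Delta_{T_s}B_{s,n})=\Phi(T_s)\Phi(B_{s,n})-\Phi(B_{s,n})\Phi(T_s)
$$
converges strongly to $\Delta_TA_n$. Therefore $\Delta_TA_n=A_{n+1}$ for the
sign $+$, and $\Delta_TA_{n+1}=A_n$ for the sign $-$. In both cases
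$A_0\in\I^\pm$. By (\ref{lim}), the distance from $\Phi(B)$ to $\I^\pm$ is at
most $2^{-r}\|B\|_\J$.

Now let $W\in\mathcal F$. For every large $t\in1+\nu\N$ we have
$W\in L(V_{t-1})$, and we can apply the above to the operator $B=W^\pm$ from
(\ref{tower}.3), with $r=t+\nu-1$. Since $\|W^\pm\|_\J\leq2\|W\|_\J$, the
distance from $\Phi(W)$ to $\I^\pm$ is at most
$(c_t\epsilon_t+2^{1-r})\|W\|_\J$. This tends to $0$ as $t\to\infty$. So the
closures of $\I^+$ and $\I^-$ contain the dense set $\Phi({\mathcal F})$.
\end{proof}

\section{Proofs of Theorems~\ref{main}, \ref{ban} and~\ref{typ}}

For the stages of Proposition~\ref{tower} we write $H_0=V_0$,
$H_t=V_t\ominus V_{t-1}$ and $T_t=(T_{t-1}\oplus D_t)+C_t$. Then
\begin{equation}\label{series}
T_t=\sum_{s=1}^tD_s+\sum_{s=1}^tC_s,\quad\text{where}\ \ D_s\in L(H_s),\ \
\|D_s\|\leq4,\ \ C_s\in L(V_s),\ \ \|C_s\|\leq\epsilon_s,
\end{equation}
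and $D_s=C_s=0$ for $s\in\nu\N$.

\subsection{Proof of Theorem~\ref{main}}

Apply Proposition~\ref{tower} to $\J$ with $\epsilon_t=2^{-t-1}$. The
completion of $\bigcup_tV_t$ is a separable infinite dimensional Hilbert space,
which we identify with $H$. By (\ref{series}), $T_t$ converges strongly to an
operator $T$, and $\|T\|\leq4$ because $\|T_t\|<4$. Every finite rank operator
is a limit of elements of $\mathcal F$ in the trace norm, so $\mathcal F$ is
dense in $\J$. Lemma~\ref{transfer}, with $c_t=1$ and with the inclusion of
$\mathcal F$ into $\J$ as $\Phi$, shows that $\Delta_T$ has property (K) on
$\J$.

If $\I$ is an admissible ideal containing $\J$, then the inclusion of $\J$ into
$\I$ has dense range, and it is continuous by the closed graph theorem. Hence
$\Delta_T$ has property (K) on $\I$ too. \qed

\subsection{Proof of Theorem~\ref{ban}}

We use two classical facts. By a theorem of Pe\l czy\'nski \cite{pel}, for
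$1<q<\infty$ the $\ell_q$-sum of any sequence of non-zero finite dimensional
Hilbert spaces is isomorphic to $\ell_q$. Secondly, if $Y$ is an infinite
dimensional Banach space with separable dual, then there are unit vectors
$y_k\in Y$ and functionals $f_k\in Y'$, $k\in\N$, such that
$f_k(y_l)=\delta_{k,l}$ and the spans of $\{y_k\}$ and $\{f_k\}$ are norm dense
in $Y$ and $Y'$ respectively \cite[Section~1.f]{lt}.

Since $\ell_q$ is isomorphic to its square, $X$ is isomorphic to
$\ell_q\oplus Y$, where $Y$ is infinite dimensional and $Y'$ is separable.
Choose $y_k$ and $f_k$ as above and put
$$
c_t=(t+1)^2\max\{\|f_1\|,\dots,\|f_t\|\}.
$$
Apply Proposition~\ref{tower} with $\J=K(H)$ and
$\epsilon_t=2^{-t-1}c_t^{-1}$. Let $Z$ be the $\ell_q$-sum of the spaces $H_s$
with $s\in\Z_+\setminus\nu\N$. The assertion of the theorem is invariant under
isomorphisms, so we may assume that $X=Z\oplus Y$ with the maximum norm.

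Pick a unit vector $u_k$ in the one-dimensional space $H_{\nu k}$. Let
$\alpha:\bigcup_tV_t\to X$ be the linear map which sends $u_k$ to $y_k$ and is
the natural embedding into $Z$ on all other $H_s$. Define $\pi_t:X\to V_t$ by
$$
\pi_t(z,y)=\sum_{s\leq t,\ s\notin\nu\N}z_s+\sum_{\nu k\leq t}f_k(y)u_k.
$$
Then $\pi_t\alpha$ is the identity on $V_t$, and for $s\geq t$ the map $\pi_t$
is $\pi_s$ followed by the orthogonal projection onto $V_t$. Hence the formula
$\Phi(W)=\alpha W\pi_t$ for $W\in L(V_t)$ defines an algebra homomorphism
$\Phi:{\mathcal F}\to{\mathcal A}(X)$. The triangle inequality gives
$\|\alpha|_{V_t}\|\leq t+1$ and $\|\pi_t\|\leq c_t/(t+1)$, so that
$\|\Phi(W)\|\leq c_t\|W\|$ on $L(V_t)$.

The range of $\alpha$ is dense in $X$. Since $q>1$, the functionals which
factor through some $\pi_t$ are dense in $X'$. Thus $\Phi({\mathcal F})$ is
dense in ${\mathcal A}(X)$. Finally, $\sum\Phi(C_s)$ converges in norm, while
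$\sum\Phi(D_s)$ converges strongly to an operator which is block diagonal on
$Z$ and zero on $Y$. By (\ref{series}), $\Phi(T_t)$ converges strongly, and
Lemma~\ref{transfer} applies. \qed

\subsection{Proof of Theorem~\ref{typ}}

We need a version of Lemma~\ref{gadget} with a different set of labels. Fix
$r\in(\frac12,c)$. Let $\Lambda$ be the set of vertices of a regular polygon
with $2k+1$ sides inscribed in the circle $|z|=r$, where $k$ is so large that
the sides are shorter than $1$ and the longest diagonals are longer than $1$.
Take any vertex as $o$ and put
$$
\Gamma^+=\{(a,b)\in\Lambda^2:|a-b|<1\},\qquad
\Gamma^-=\{(a,b)\in\Lambda^2:|a-b|>1\}.
$$
Number the vertices by residues modulo $2k+1$. A letter $+$ permits the steps
$0$ and $\pm1$, and a letter $-$ permits the steps $\pm k$. Consider a word of
length greater than $d=4k+2$ with $l$ letters $-$. If $l$ is even, the steps
$\pm k$ can be cancelled in pairs. If $l$ is odd and $l\geq2k+1$, we take
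$2k+1$ of them equal to $k$ and cancel the others in pairs. If $l$ is odd and
$l<2k+1$, we make their sum equal to $k$ and use $k$ letters $+$ for steps
$-1$. All remaining steps are $0$. Thus the word is closable.

By Newton's identities, for each $m\in\N$ there are $\zeta_1,\dots,\zeta_d$
whose power sums of orders $1,\dots,d$ all equal $-1/m$. Their elementary
symmetric functions tend to $0$ as $m\to\infty$, and therefore so does
$\max_j|\zeta_j|$. Apply Lemma~\ref{flower} to the list consisting of $1$ and
$m$ copies of each $\zeta_j$. We get a $\Lambda$-graded space $G$, a unit
vector $g$ and $A^\pm\in L_{\Gamma^\pm}(G)$ with $\|A^\pm-E\|$ as small as we
please, $E$ being the orthogonal projection onto $\C g$.

Let $\mathcal B$ be the ball from the theorem. For non-empty open sets
$U^+,U^-\subseteq K(H)$, let $O(U^+,U^-)$ be the set of $T\in\mathcal B$ such
that $\Delta_T^n(U^+)$ meets $U^-$ for some $n$. For compact $A$, the map
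$T\mapsto\Delta_T^nA$ is continuous from $\mathcal B$ to $K(H)$, so this set is
open. By Birkhoff's transitivity theorem \cite[Theorem~1.2]{bm}, $\Delta_T$ is
hypercyclic if and only if $T\in O(U^+,U^-)$ for all $U^\pm$ from a countable
base of $K(H)$. By Baire's theorem, it remains to show that $O(U^+,U^-)$ is
dense.

Let $R\in\mathcal B$, let $F$ be a finite set of unit vectors and let
$\eta\in(0,1)$. Choose finite rank operators $W^\pm\in U^\pm$ and a finite
dimensional subspace $V$ containing $F$, $R(F)$ and $R^*(F)$ and such that
$W^\pm\in L(V)$. Let $R_0$ be the compression of $(1-\eta)R$ to $V$. Choose $G$
as above so that the closed ball of radius $\|W^\pm\|\,\|A^\pm-E\|$ centered at
$W^\pm$ lies in $U^\pm$, and identify $V$ with $V\otimes g$. Apply
Lemma~\ref{shift} to $R_0\otimes I$ on $V\otimes G$, graded by the subspaces
$V\otimes G_a$, with $\mu_a=a$ and $\max\{r,\|R_0\|\}<\rho<c$. We obtain a
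$\Lambda$-graded space $V'\supseteq V\otimes G$ and $T\in L(V')$ with labels
$\mu_a=a$ such that $\|T\|<c$ and $\|T-(R_0\oplus D)\|<\eta$ for some operator
$D$ on $V'\ominus V$.

Embed $V'$ isometrically into $H$, keeping $V$ fixed. Then $T\in\mathcal B$,
and both $\|(T-R)x\|$ and $\|(T-R)^*x\|$ are at most $(c+1)\eta$ for $x\in F$.
The operators $B^\pm=W^\pm\otimes A^\pm$ lie in $U^\pm$ and, by (\ref{proj}),
in $L_{\Gamma^\pm}(V')$. By (\ref{spec}), $\Delta_T^nB^+\to0$ and there are
$B_n\to0$ with $\Delta_T^nB_n=B^-$. For large $n$ we have $B^++B_n\in U^+$ and
$\Delta_T^n(B^++B_n)\in U^-$. Thus $T\in O(U^+,U^-)$, which proves the
density. \qed

\section{Obstructions to supercyclicity and chaos}

An invariant bilinear form is a known obstacle to hypercyclicity of a direct
sum $R\oplus R$, see \cite[Chapter~4]{bm}. A commutator map on $S_2$ is
skew-symmetric for the trace form, and this restricts its own orbits.

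\begin{proof}[Proof of Theorem~$\ref{neg}$]
The inclusion of $\J$ into $S_2$ is continuous by the closed graph theorem.
Hence $\beta(A,B)=\tr(AB)$ is a continuous symmetric bilinear form on $\J$. It
is non-degenerate, because $\J$ contains the rank one operators. For
$T\in L(H)$ we have $\beta(\Delta_TA,B)=-\beta(A,\Delta_TB)$. If $n$ is odd,
this gives $\beta(\Delta_T^nA,A)=-\beta(A,\Delta_T^nA)$, and so
$\beta(A,\Delta_T^nA)=0$. If $n$ is even, then
$\beta(\Delta_TA,\Delta_T^nA)=-\beta(A,\Delta_T^{n+1}A)=0$.

Thus all scalar multiples of the points of the orbit of $A$ lie in the union of
the kernels of $\beta(A,\cdot)$ and $\beta(\Delta_TA,\cdot)$. If
$\Delta_TA\neq0$, these are two closed hyperplanes, and their union is nowhere
dense. If $\Delta_TA=0$, the orbit lies in $\C A$. In neither case is $A$ a
supercyclic vector.
\end{proof}

Corollary~\ref{COR} follows from Theorems~\ref{main} and~\ref{neg}. For
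Proposition~\ref{chaos} we need a theorem of Turovskii \cite{tur}.

\begin{thmT}
The members of a multiplicative semigroup of compact quasinilpotent operators
on an infinite dimensional complex Banach space have a common non-trivial
closed invariant subspace.
\end{thmT}

\begin{proof}[Proof of Proposition~$\ref{chaos}$]
Let $\mathcal S$ be the set of $A\in\J$ such that $\Delta_TA=\mu A$ for some
$\mu\in\C$. Its elements are compact. Since $\Delta_T$ is a derivation,
$\mathcal S$ is closed under multiplication, and the eigenvalues add up. We
claim that each $A\in\mathcal S$ is quasinilpotent. If $\mu\neq0$, then
$\Delta_TA^n=n\mu A^n$ forces $A^n=0$ for $n|\mu|>2\|T\|$. If $\mu=0$ and $A$
has a non-zero point of spectrum, then the Riesz projection $P$ of $A$ at this
point has finite rank and commutes with $T$. Then $W\mapsto\tr(PW)$ is a
non-zero continuous functional on $\J$ vanishing on the range of $\Delta_T$,
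contrary to the hypothesis. This proves the claim.

By Theorem~T, all operators in the closed span of $\mathcal S$ leave some
non-trivial closed subspace invariant. So this span misses a rank one operator.
To get the last assertion, recall that a hypercyclic operator has dense range
and that each periodic point of a linear operator is a linear combination of
eigenvectors.
\end{proof}

\section{Examples, remarks and questions}

One operator can serve all the classical ideals for which the answer is
positive.

\begin{example}\label{one}
There is $T\in L(H)$ such that $\Delta_T$ has property (K) on $K(H)$ and on
every $S_p$ with $p>2$, and has a dense orbit in $L(H)$ with the strong
operator topology.
\end{example}

\begin{proof}
Let $\J$ be the closure of the finite rank operators in the Banach space of all
$A$ for which $\|A\|_\J=\sum_{j\in\N}2^{-j}\|A\|_{2+1/j}$ is finite. This is an
admissible ideal contained in each $S_p$ with $p>2$. If $P_m$ is an orthogonal
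projection of rank $m$, then $\|m^{-1/2}P_m\|_2=1$ and
$\|m^{-1/2}P_m\|_\J\to0$. By the closed graph theorem, $\J\not\subseteq S_2$,
and Theorem~\ref{main} applies. Finally, an orbit which is norm dense in $K(H)$
is strongly dense in $L(H)$.
\end{proof}

\begin{example}
For every non-zero separable $C^*$-algebra $\mathcal C$, the $C^*$-algebra
${\mathcal C}\otimes K(H)$ carries a mixing bounded derivation.
\end{example}

\begin{proof}
Take the commutator with the multiplier $1\otimes T$, where $T$ comes from
Example~\ref{one}. It sends $a\otimes W$ to $a\otimes\Delta_TW$. For either
sign, the tensors $a\otimes W$ with $W\in K(H)^\pm$ span a dense subspace.
Hence this derivation has property (K).
\end{proof}

Separability of $X'$ alone is not enough in Theorem~\ref{ban}. The space of
Argyros and Haydon \cite{ah} has dual isomorphic to $\ell_1$, and each operator
on it is a scalar plus a compact operator. By the result on Riesz operators
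quoted in the introduction, it has no hypercyclic commutator maps. Our proof
uses von Neumann's inequality and so needs Euclidean blocks. It does not reach
the following case.

\begin{question}
Is there a hypercyclic commutator map on $K(c_0)$?
\end{question}

The Frequent Hypercyclicity Criterion implies chaos, see \cite[Chapter~6]{bm}.
By Proposition~\ref{chaos}, no commutator map on an admissible ideal satisfies
it. We do not know whether its main conclusion can still hold.

\begin{question}
Is there a frequently hypercyclic commutator map on $K(H)$? That is, can an
orbit of $\Delta_T$ visit each non-empty open set along a set of positive lower
density?
\end{question}

\end{document}
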